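\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{vignati}{Vignati's theorem}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\dist}{dist}

\title[An amenable operator algebra on the binary tree]
{An amenable operator algebra on the binary tree:\\
a short proof of Vignati's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vignati proved that there is a nonseparable amenable operator algebra
none of whose nonseparable subalgebras is isomorphic to a $C^*$-algebra.
We define such an algebra by an explicit formula, using two $2\times2$
idempotents and the binary tree, and give a one-page proof. The proof
needs no similarity theorem, and no set theory beyond the fact that a
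countable union of finite sets is countable.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{operator algebra} is a norm-closed subalgebra of the bounded
operators on a complex Hilbert space. Amenability is meant in Johnson's
sense \cite{Jo}.

\subsection*{Previous results}
Choi, Farah and Ozawa \cite{CFO} found the first amenable operator algebra
that is not isomorphic to a $C^*$-algebra. It is a nonseparable subalgebra
of $\ell_\infty(\N,M_2)$. Vignati strengthened their result as follows
\cite[Theorem 1]{V}; see also \cite[Theorem 8.1]{F}.

\begin{vignati}
There is a nonseparable amenable operator algebra none of whose
nonseparable subalgebras is isomorphic to a $C^*$-algebra.
\end{vignati}

The proof in \cite{V} is the only one I know. It starts from a Luzin almost
disjoint family, built by transfinite recursion, and attaches a different
matrix to each member. A subalgebra isomorphic to a $C^*$-algebra is made
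self-adjoint by a similarity theorem. The contradiction then comes from a
quantitative lemma on simultaneous unitarization, two rounds of
approximation of coefficients, the $\Delta$-system lemma, complete
accumulation points, and the Luzin property. The proof of the weaker
result in \cite{CFO} also uses both Luzin's family and a similarity
argument.

\subsection*{The algebra}
Let $T$ be the countable set of finite words in $0$ and $1$, and write
$|t|$ for the length of $t\in T$. A \emph{branch} is a sequence
$x=(x_0,x_1,\dots)\in\{0,1\}^{\N}$. Its \emph{nodes} are the words
$x|n=(x_0,\dots,x_{n-1})$, $n\ge0$. Distinct branches have only finitely
many nodes in common.

We work in the $C^*$-algebra $\ell_\infty(T,M_2)$, which acts on a
separable Hilbert space and has the separable closed ideal
$J=c_0(T,M_2)$. Fix $0<\eps<1$ and consider the idempotents
\[
p_0=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
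p_1=\begin{pmatrix}1&\eps\\0&0\end{pmatrix}.
\]
For a branch $x$, define $e_x\in\ell_\infty(T,M_2)$ by
\[
e_x(x|n)=p_{x_n}\quad(n\ge0),\qquad
e_x(t)=0\quad\text{if $t$ is not a node of $x$}.
\]
Thus $e_x$ records, at each node of $x$, which way $x$ turns next. For
$X\subseteq\{0,1\}^{\N}$ put
\[
A_X=\overline{J+\spn\{e_x:x\in X\}}.
\]
Since $e_x^2=e_x$, and $e_xe_y\in J$ for $x\ne y$, this is an operator
algebra.

\begin{theorem}\label{main}
Let $X\subseteq\{0,1\}^{\N}$ be uncountable, for example
$X=\{0,1\}^{\N}$. Then $A_X$ is nonseparable and amenable, and every
bounded homomorphism from a $C^*$-algebra into $A_X$ has separable range.
In particular, no nonseparable subalgebra of $A_X$ is isomorphic to a
$C^*$-algebra.
\end{theorem}

Algebras and homomorphisms are not assumed to be unital. Boundedness is
in fact automatic (Proposition~\ref{auto}).

\subsection*{What is new}
The example and the proof are new, and they use none of the tools from
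\cite{V} listed above. The idea is that $p_1-p_0$ is a nonzero nilpotent,
so at any one node the self-adjoint elements of a $C^*$-algebra can
approximate at most one of $p_0,p_1$. A $C^*$-algebra therefore permits
at most one turn at each node. Every branch that it involves must
eventually take only permitted turns, and there are only countably many
such branches.

The density character of $A_X$ is $|X|$. So we obtain every density from
$\aleph_1$, the value in \cite{CFO,V}, up to $2^{\aleph_0}$.
Section~\ref{proof} contains the whole proof of Theorem~\ref{main}.
Section~\ref{extras} recovers further features of Vignati's example: it
can be taken unital, it is a directed union of separable algebras similar
to $C^*$-algebras, and it can be taken arbitrarily close to a fixed
$C^*$-algebra \cite[Theorem 2]{V}.

\subsection*{Credit for the ingredients}
Obtaining amenability from an extension of a commutative algebra by
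$c_0(\N,M_2)$ is the idea of \cite{CFO}, as is the use of two incompatible
matrices. Self-adjoint algebras of a similar shape go back to Akemann and
Doner \cite{AD}. Bice and Koszmider \cite{BK} study their commutative
$C^*$-subalgebras using a Luzin family, and argue one coefficient at a
time, as we do in Step~3. Splitting each branch of a tree according to
its turns is a standard construction in the theory of analytic gaps; see
\cite{T} and \cite[Section 4]{AT}. Detecting self-adjointness through the
norms of $e^{ish}$, $s\in\R$, is the classical idea behind the hermitian
elements of Vidav and Lumer.

\subsection*{Facts used}
Besides the basic theory of $C^*$-algebras, we use two textbook facts.
They serve only to prove amenability, as in \cite{CFO}.
\begin{enumerate}
\item[(A1)] A $C^*$-algebra that is the closure of a directed union of
finite-dimensional $C^*$-subalgebras is amenable (see
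\cite[Proposition 2.3.17]{R}). This applies to $J$ and to $c_0(X)$, where
$X$ is regarded as a discrete set.
\item[(A2)] If $I$ is a closed ideal of a Banach algebra $A$, and both $I$
and $A/I$ are amenable, then $A$ is amenable \cite[Theorem 2.3.10]{R}.
\end{enumerate}

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection*{Step 1: $A_X/J\cong c_0(X)$}
Consider $a=z+\sum_{x\in X}c_xe_x$, where $z\in J$ and only finitely many
$c_x$ are nonzero. Put $\chi_x(a)=c_x$ and $\chi(a)=(c_x)_{x\in X}$.
Finitely many distinct branches are disjoint from some level on, and
$1\le\|p_0\|,\|p_1\|\le2$. Hence
\begin{gather}
\|\chi(a)\|_\infty\le\|a+J\|\le2\|\chi(a)\|_\infty,\label{norm}\\
\lim_{n\to\infty}\|a(x|n)-\chi_x(a)\,p_{x_n}\|=0\qquad(x\in X).\label{lim}
\end{gather}
By \eqref{norm}, $\chi$ is well defined and contractive. It is
multiplicative because the $e_x$ are orthogonal idempotents modulo $J$.
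So it extends to a homomorphism $\chi\colon A_X\to c_0(X)$ with dense
range, and by uniform approximation \eqref{norm} and \eqref{lim} hold for
all $a\in A_X$. By \eqref{norm}, $\chi$ induces a Banach algebra
isomorphism $A_X/J\cong c_0(X)$. Thus $A_X$ is nonseparable, and it is
amenable by (A1) and (A2).

\subsection*{Step 2: at most one turn is permitted at each node}
Let $D$ be a $C^*$-algebra and $\theta\colon D\to A_X$ a bounded
homomorphism. For $t\in T$ consider the real vector space
\[
H_t=\{\theta(d)(t):d=d^*\in D\}\subseteq M_2 .
\]
If $d=d^*$ and $s\in\R$, then $e^{isd}-1$ belongs to $D$ and has norm at
most $2$, and $\theta$ maps it to $e^{is\theta(d)}-1$. So every $H_t$ is
contained in the closed set
\[
E=\{m\in M_2:\|e^{ism}-1\|\le2\|\theta\|\text{ for all }s\in\R\}.
\]
The matrix $q=p_1-p_0$ is nonzero and $q^2=0$. Hence $e^{isq}-1=isq$ is
unbounded in $s$, and $q\notin E$. Put $\delta=\frac12\dist(q,E)>0$. Since
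$H_t$ is closed under subtraction, for every $t\in T$,
\begin{equation}\label{turn}
\dist(p_k,H_t)<\delta\quad\text{for at most one }k\in\{0,1\}.
\end{equation}

\subsection*{Step 3: counting branches}
For $N\in\N$ let
\[
S_N=\{x\in X:\dist(p_{x_n},H_{x|n})<\delta\text{ for all }n\ge N\}.
\]
If $x,y\in S_N$ and $x|n=y|n$ for some $n\ge N$, then $x_n=y_n$ by
\eqref{turn}. By induction, an element $x$ of $S_N$ is determined by
$x|N$. So $|S_N|\le2^N$, and $S=\bigcup_NS_N$ is countable.

Suppose that $x\in X$ and $\chi_x\circ\theta\ne0$. Then
$\chi_x\circ\theta$ is a character of $D$, so it is real on the
self-adjoint elements. These span $D$, so there is $d=d^*$ with
$\chi_x(\theta(d))=1$. Applying \eqref{lim} to $a=\theta(d)$ gives
$\dist(p_{x_n},H_{x|n})\to0$, and hence $x\in S$.

Therefore the image of $\theta(D)$ in $A_X/J\cong c_0(X)$ lies in the
separable space $c_0(S)$. Since $J$ is separable, so is $\theta(D)$.
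\qed

\section{Complements}\label{extras}

Throughout this section $X$ is uncountable. First, the example can be made
unital, and ``isomorphic'' can be read purely algebraically.

\begin{proposition}\label{auto}
The unital operator algebra $A_X+\C1$ is amenable. Every algebra
homomorphism $\theta$ from a $C^*$-algebra $D$ into $A_X+\C1$ is bounded
and has separable range.
\end{proposition}

\begin{proof}
Amenability follows from (A2). Boundedness is a standard automatic
continuity argument, which we include. Fix $t\in T$, let
$\pi(d)=\theta(d)(t)$, and let $I=\ker\pi$. Homomorphisms do not increase
the spectral radius $r$, so
\[
r(\pi(d))=r(\pi(d-b))\le\|d-b\|\qquad(d\in D,\ b\in I).
\]
Thus for $d\in\overline I$ the $2\times2$ matrix $\pi(d)$ is nilpotent,
and $d^2\in I$. The closed ideal $\overline I$ is a $C^*$-algebra, so it is
spanned by squares. Hence $I$ is closed, and the finite-rank map $\pi$ is
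bounded. By the uniform boundedness principle, $\theta$ is bounded.

Now $\theta^{-1}(A_X)$ is a closed ideal of codimension at most one in
$D$. It is a $C^*$-algebra, so its image is separable by
Theorem~\ref{main}. Hence $\theta(D)$ is separable.
\end{proof}

Let $f_x$ and $C_X$ be defined like $e_x$ and $A_X$, but with $\eps=0$.
The $f_x$ are self-adjoint, so $C_X$ is a $C^*$-algebra. It does not
depend on $\eps$.

\begin{proposition}\label{sep}
For each countable $Y\subseteq X$ there is an invertible
$v\in\ell_\infty(T,M_2)$ with $\|v\|,\|v^{-1}\|\le1+\eps$ and
$vA_Yv^{-1}=C_Y$. The algebra $A_X$ is the directed union of these
separable algebras $A_Y$. A subset of $A_X$ lies in a subalgebra of $A_X$
isomorphic to a $C^*$-algebra if and only if it is separable.
\end{proposition}

\begin{proof}
Enumerate $Y$. If $t$ is a node of some member of $Y$, let $y$ be the
first such member and put
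\[
v(t)=\begin{pmatrix}1&\eps y_{|t|}\\0&1\end{pmatrix},
\qquad\text{so that}\qquad v(t)\,e_y(t)\,v(t)^{-1}=p_0 .
\]
For all other $t$ put $v(t)=1$. Each $y\in Y$ shares only finitely many
nodes with its predecessors, so $ve_yv^{-1}-f_y\in J$. Since
$vJv^{-1}=J$, we get $vA_Yv^{-1}=C_Y$.

By the definition of $A_X$, each of its separable subsets lies in $A_Y$
for some countable $Y$. Together with Theorem~\ref{main}, this gives the
remaining assertions.
\end{proof}

As in \cite{V}, the Kadison--Kastler distance $d_K$ between two operator
algebras on the same Hilbert space is the Hausdorff distance between their
unit spheres. Since $\eps$ can be arbitrarily small, Theorem~\ref{main}
and the next estimate give \cite[Theorem 2]{V}.

\begin{proposition}
$d_K(A_X,C_X)\le2\eps$.
\end{proposition}

\begin{proof}
Let $a=z+\sum_{x\in F}c_xe_x$ have norm one, where $z\in J$ and
$F\subseteq X$ is finite. Such elements are dense in the unit sphere of
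$A_X$, and $|c_x|\le1$ by \eqref{norm}. Choose $N$ such that the words
$x|N$, $x\in F$, are distinct. Put
\[
b(t)=\begin{cases}
a(t),&|t|<N,\\
z(t)+\sum_{x\in F}c_xf_x(t),&|t|\ge N.
\end{cases}
\]
Then $b\in C_X$. A word of length at least $N$ is a node of at most one
$x\in F$, so $\|a-b\|\le\eps$. Hence $b\ne0$ and
$\bigl\|a-b/\|b\|\bigr\|\le2\eps$. Since \eqref{norm} also holds for
$\eps=0$, the same argument applies with $e_x$ and $f_x$ interchanged.
\end{proof}

\end{document}
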